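\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\numberwithin{equation}{section}

\begin{document}
\title{Peano continua whose separators form absorbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57N20; Secondary 54B20, 54F15, 05C40}
\keywords{absorber, continuum, disjoint paths, Hilbert cube, hyperspace, Peano continuum, planar set, separator, surface}

\begin{abstract}
The closed separators of a nondegenerate Peano continuum $X$ form an $F_\sigma$-absorber in $2^X$ if and only if no finite set separates $X$. If $X$ has no free arcs, then the subcontinua that separate $X$ form an $F_\sigma$-absorber in $C(X)$ if and only if no finite set separates $X$ and no nonempty open subset of $X$ embeds in the plane. The same conditions decide whether the nowhere dense members of these families form $D_2(F_\sigma)$-absorbers. When the conditions fail, the families are not even homeomorphic to such absorbers. In particular, the closed separators of a compact connected surface form an $F_\sigma$-absorber, but its separating subcontinua do not.
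\end{abstract}

\maketitle

\section{Introduction}
A Borel class has at most one absorber in the Hilbert cube, up to a homeomorphism of the cube (see~\cite{BRZ,M}). To recognize a family of compacta as an absorber is therefore to describe both its topology and its position in the hyperspace. The hyperspaces considered here are $2^X$ and $C(X)$, consisting of the nonempty closed subsets and of the subcontinua of a nondegenerate Peano continuum $X$. The first is always a Hilbert cube, and the second is one exactly when $X$ has no free arcs~\cite{CS}.

Put $I=[0,1]$, $s=(0,1)^\omega$ and $B(I^\omega)=I^\omega\setminus s$. The model $F_\sigma$-absorber is $B(I^\omega)$. For the class $D_2(F_\sigma)$ of differences of two $F_\sigma$-sets, the model is $B(I^\omega)\times s\subset I^\omega\times I^\omega$~\cite{DMM}.

\begin{examples}
The following families are known to be $F_\sigma$-absorbers.
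\begin{enumerate}
\item The compacta with nonempty interior in $X$ and, if $X$ has no free arcs, the continua with nonempty interior~\cite{CM}.
\item The compacta that block all subcontinua of $X$, if no finite set separates $X$~\cite{IK}.
\item The complement in $C(X)$ of the family of proper subcontinua with connected boundary, if $X$ is unicoherent and, for some $n\ge2$, every nonempty open set contains an open copy of $\mathbb R^n$~\cite{Kr}.
\end{enumerate}
\end{examples}

Let $\mathcal S(X)$ be the family of closed separators of $X$, that is, of closed sets with disconnected complement, and let $\mathcal N(X)$ be the family of nowhere dense members of $2^X$. Krupski and Samulewicz~\cite[Theorems 5.3 and 5.8]{KS} proved that $\mathcal S(X)$ and $\mathcal S(X)\cap C(X)$ are $F_\sigma$-absorbers, and that their intersections with $\mathcal N(X)$ are $D_2(F_\sigma)$-absorbers, under two assumptions: every nonempty open subset of $X$ contains an open copy of $\mathbb R^n$, where $3\le n<\infty$, and no set of dimension at most $1$ separates $X$. This covers compact connected manifolds of dimension at least $3$. The later theorem on separators with connected boundaries in~\cite{Kr} keeps both assumptions.

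The aim of this paper is to find all Peano continua for which the conclusions of Krupski and Samulewicz hold. The answer, given in Theorems~\ref{t:A} and~\ref{t:B}, is as follows.
\begin{itemize}
\item \emph{Each of the two conclusions about $2^X$ holds if and only if no finite set separates $X$.}
\item \emph{Each of the two conclusions about $C(X)$ holds if and only if no finite set separates $X$ and $X$ is nowhere planar.}
\end{itemize}
Here \emph{nowhere planar} means that no nonempty open subset embeds in the plane. Thus the theorems of~\cite{KS} extend, for instance, to the Menger compacta and to compact connected Hilbert cube manifolds. For surfaces, where~\cite{KS} gives universality only, they are true in $2^X$ and false in $C(X)$.

In Section~\ref{su} we show that strong universality comes for free: the families are absorbers as soon as they lie in $\sigma Z$-sets. This also works with other notions of smallness in place of nowhere density, in particular with a bound on the dimension.

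Sections~\ref{solid} and~\ref{paths} contain the main step. In a nowhere planar Peano continuum without finite separators, any finitely many paths can be moved slightly so that they no longer separate two given open sets. When there are no local separating points, making paths disjoint by means of nonplanarity is a known technique, associated with Anderson's characterization of the Menger curve~\cite{A}; see Basso, Codenotti and Vaccaro~\cite[Proposition 6.5]{BCV}. Our continua may have a dense set of local separating points, and a crossing at such a point need not be removable locally. We first move the crossings to points where they are.

In Section~\ref{sep} we prove that the conditions are necessary and deduce the characterizations.

\section{Preliminaries}
Spaces are separable and metrizable, and maps are continuous. Throughout, $(X,d)$ is a nondegenerate Peano continuum and $\dist$ is the Hausdorff metric. The word \emph{path} denotes a map $I\to X$ or its image. Recall that $X$ has no free arcs if and only if all arcs in $X$ are nowhere dense. This is the case if no finite set separates $X$.

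A closed subset $Z$ of a Hilbert cube $\mathcal Q$ is a \emph{$Z$-set} if the identity of $\mathcal Q$ is a uniform limit of maps into $\mathcal Q\setminus Z$. A \emph{$\sigma Z$-set} is a countable union of $Z$-sets. We use two standard facts~\cite{BRZ,M}. Every compact subset of a $\sigma Z$-set $\Sigma$ is a $Z$-set. Moreover, there is a map $\Phi:\mathcal Q\times I\to\mathcal Q$ such that $\Phi(A,t)$ is within distance $t$ of $A$ and lies outside $\Sigma$ for $t>0$. We call $\Phi$ a \emph{deformation off} $\Sigma$.

Let $\mathcal M$ be $F_\sigma$ or $D_2(F_\sigma)$. A set $\mathcal A\subset\mathcal Q$ is \emph{strongly $\mathcal M$-universal} if it has the following property. Given $M\subset I^\omega$ in $\mathcal M$, a compact $K\subset I^\omega$ and an embedding $f:I^\omega\to\mathcal Q$ with $f(K)$ a $Z$-set, there are embeddings $g$ onto $Z$-sets, arbitrarily close to $f$, such that $g|K=f|K$ and $g^{-1}(\mathcal A)\setminus K=M\setminus K$. If, in addition, $\mathcal A$ belongs to $\mathcal M$ and lies in a $\sigma Z$-set, it is an \emph{$\mathcal M$-absorber}. Any two $\mathcal M$-absorbers are ambiently homeomorphic~\cite{DMM}, \cite[Theorem 5.5.2]{M}.

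A \emph{graph} in $X$ is a copy of a compact polyhedron of dimension at most $1$. A \emph{star} with \emph{center} $p$ is a finite union of arcs, its \emph{arms}, which have $p$ as a common end and are otherwise disjoint. Their other ends are its \emph{tips}. Arcs from $a$ to $b$ are \emph{independent} if any two of them meet only in $a$ and $b$.

We need three classical theorems. The first is the $n$-arc theorem of Menger, N\"obeling and Zippin~\cite{Z,W}.

\begin{theorem}\label{t:menger}
Let $Y$ be connected, locally connected and locally compact.
\begin{enumerate}
\item If $a\ne b$ and no set of fewer than $k$ points of $Y\setminus\{a,b\}$ meets all arcs from $a$ to $b$, then there are $k$ independent arcs from $a$ to $b$.
\item If $|T|=k$, $a\notin T$ and no set of fewer than $k$ points of $Y\setminus\{a\}$ meets all arcs from $a$ to $T$, then there is a star with center $a$ and set of tips $T$.
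\item If $T,T'$ are disjoint $k$-point sets and no set of fewer than $k$ points meets all arcs from $T$ to $T'$, then there are $k$ disjoint arcs from $T$ to $T'$.
\end{enumerate}
\end{theorem}
Parts (2) and (3) follow from (1) by attaching to $Y$ a new star with set of tips $T$ and, for (3), another with set of tips $T'$.

\begin{theorem}[Claytor~\cite{Cl}; see also~\cite{T2}]\label{t:claytor}
A Peano continuum without cut points which contains no topological copy of $K_5$ or $K_{3,3}$ embeds in the $2$-sphere.
\end{theorem}

\begin{theorem}[Thomassen~\cite{T1}; see also Seymour~\cite{Se}]\label{t:two}
Let $y_1,\dots,y_4$ be distinct vertices of a finite simple graph $G$ in which every path from $y_1$ to $y_3$ meets every path from $y_2$ to $y_4$. Then $G$ is a subgraph of a graph of the following form. Take a plane graph $G_0$ whose outer face is bounded by the cycle $y_1y_2y_3y_4$ and whose other faces are bounded by triangles. For each such triangle $\Delta$ add a new, possibly empty, complete graph $K_\Delta$, and join all its vertices to the three vertices of $\Delta$.
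\end{theorem}

The following elementary lemma allows us to apply graph theory in $X$.

\begin{lemma}\label{l:graph}
Let $G\subset X$ be a graph and let $x,y$ be joined by a path in an open set $W$. There is a graph $G'$ with $G\subset G'\subset G\cup W$ such that $x,y$ are joined by a path in $G'\cap W$.
\end{lemma}
\begin{proof}
We may assume that $x,y$ are distinct points of $G$. Let $\gamma\subset W$ be an arc from $x$ to $y$. The components of $G\cap W$ are arcwise connected and open in $G$. So $\gamma$ meets finitely many of them, each in a compact set. Move in the component of $x$ to the last point of $\gamma$ in that component, follow $\gamma$ to its next point in $G$, and repeat. We reach $y$ after using finitely many nonoverlapping subarcs of $\gamma$, which meet $G$ only in their ends. Add them to $G$.
\end{proof}

In particular, finitely many paths can be replaced by paths with the same ends, lying in prescribed neighborhoods of the old ones and in one graph containing $G$. If the neighborhoods are small, disjoint paths stay disjoint.

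\section{Strong universality of families of separators}\label{su}

\subsection{Borel classes}
It is convenient to enlarge $\mathcal S(X)$ to
$$\mathcal S^*(X)=\mathcal S(X)\cup\bigl(2^X\setminus\mathcal N(X)\bigr).$$
For nonempty open sets $U,V\subset X$, let $\mathcal S(U,V)$ consist of those $A\in2^X$ which meet every path from $U$ to $V$. This family is closed in $2^X$.

\begin{proposition}\label{p:borel}
The family $\mathcal S^*(X)$ is the union of the families $\mathcal S(U,V)$, where $U,V$ run over the nonempty members of a countable base. In particular, it contains the closed supersets of its members. The families $\mathcal S^*(X)$ and $\mathcal S(X)$ are $F_\sigma$, and $\mathcal N(X)$ is $G_\delta$.
\end{proposition}
\begin{proof}
A closed set lies outside $\mathcal S^*(X)$ if and only if its complement is dense and path connected. This gives the first assertion. Similarly, $\mathcal S(X)$ is the union of the closed families $\{A\in\mathcal S(U,V):A\cap(U\cup V)=\emptyset\}$, and $2^X\setminus\mathcal N(X)$ is the union of the closed families $\{A:U\subset A\}$.
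\end{proof}

The Borel classes of $\mathcal S(X)$ and $\mathcal N(X)$ are also given in~\cite{KS}.

For the rest of this section $X$ has no free arcs and $\mathcal Q$ is $2^X$ or $C(X)$. Call $\mathcal J\subset\mathcal N(X)$ \emph{admissible} if
\begin{itemize}
\item $\mathcal J$ is $G_\delta$ in $2^X$ and contains all arcs,
\item $\mathcal J$ contains each $A\in2^X$ that is covered by countably many members of $\mathcal J$,
\item every nonempty open subset of $X$ contains a member of $\mathcal S(X)\cap\mathcal J$.
\end{itemize}
The family $\mathcal N(X)$ is admissible, by the Baire theorem and because boundaries of small open sets are nowhere dense separators. Fix an admissible $\mathcal J$.

\subsection{Constructing maps}
For every locally finite open cover $\{U_i\}$ of a space $Y$ there are maps $u_i:Y\to I$ such that $u_i$ vanishes outside $U_i$ and the interiors of the sets $u_i^{-1}(1)$ cover $Y$.

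\begin{lemma}\label{l:glue}
With $U_i,u_i$ as above, let $x_i\in X$ and let $\sigma_i:Y\times I\to C(X)$ be maps. Assume that $\sigma_i(y,0)=\{x_i\}\subset\sigma_i(y,t)$ for all $y,t$, and that $x_j\in\sigma_i(y,1)$ whenever $U_i\cap U_j\ne\emptyset$. Then
$$\rho(y)=\bigcup\{\sigma_i(y,u_i(y)):u_i(y)>0\}$$
defines a map $\rho:Y\to C(X)$.
\end{lemma}
\begin{proof}
Each point has a neighborhood on which some $u_i$ equals $1$ and which meets only finitely many $U_j$. There $\rho(y)$ is the union of the continua $\sigma_j(y,u_j(y))$ over all these $j$, because a term with $u_j(y)=0$ adds only the point $x_j\in\sigma_i(y,1)$. This finite union is connected and depends continuously on $y$.
\end{proof}

\begin{corollary}\label{c:net}
Let $\{U_i\}$ be a finite cover of $X$ by connected open sets of diameter $<\delta$, and let $x_i\in U_i$. Whenever $U_i\cap U_j\neq\emptyset$, let $e_{ij}$ be a path in $U_i\cup U_j$ from $x_i$ to $x_j$. Then there is a map $r:\mathcal Q\to\mathcal Q$ with $\dist(r(A),A)\le2\delta$ and $r(A)\subset\bigcup e_{ij}$ for all $A$. Consequently, $\mathcal Q\setminus\mathcal J$ is a $\sigma Z$-set in $\mathcal Q$.
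\end{corollary}
\begin{proof}
Apply the lemma with $Y=X$ and $\sigma_i(y,t)=\bigcup_je_{ij}([0,t])$, and put $r(A)=\bigcup_{x\in A}\rho(x)$. If each $e_{ij}$ is an arc or a point, then the image of $r$ misses the $F_\sigma$-set $\mathcal Q\setminus\mathcal J$.
\end{proof}

In the next proof, injectivity is obtained by recording the parameter in small attached pieces. This device is standard; compare~\cite{GM}, \cite{C2} and~\cite[Section 3]{KS}.

\begin{proposition}\label{p:code}
Let $D\subset I^\omega$ be closed and $P=I^\omega\setminus D$. Let $f:I^\omega\to\mathcal Q$ be a map which is injective on $D$ and satisfies $f(P)\cap f(D)=\emptyset$. For every $F_\sigma$-set $M\subset I^\omega$ and every map $\eta:P\to(0,\infty)$ there is an embedding $h:I^\omega\to\mathcal Q$ such that $h|D=f|D$ and, for $q\in P$,
\begin{enumerate}
\item $\dist(h(q),f(q))\le\eta(q)$,
\item $h(q)$ has nonempty interior if $q\in M$,
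\item $h(q)\in\mathcal S(X)\cap\mathcal J$ if $q\notin M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\theta(q)$ be the distance in $\mathcal Q$ from $f(q)$ to the set $f(D)$, with $\theta=1$ if $D=\emptyset$. We may assume $\eta\le\theta/2$. By taking a star refinement, choose a countable locally finite cover $\{U_i\}$ of $P\times X$ by nonempty relatively compact open sets, and connected open sets $W_i\subset X$, such that
\begin{itemize}
\item $W_i$ contains the projection to $X$ of every $U_j$ that meets $U_i$,
\item $\diam W_i<\eta(q)$ whenever $(q,x)\in U_i$.
\end{itemize}
Pick pairwise distinct points $x_i$ in the projections of the sets $U_i$.

Call $i$ and $j$ \emph{related} if there are $(q,x)\in U_i$ and $(q',x')\in U_j$ with $\frac13\le\theta(q)/\theta(q')\le3$. The sets $\{\theta\ge c\}$, $c>0$, are compact subsets of $P$, so each index is related to finitely many indices. Choose open neighborhoods $N_i\subset W_i$ of $x_i$ which are disjoint for distinct related indices.

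We attach three kinds of sets at $x_i$. First, let $F\subset W_i$ be the union of a member of $\mathcal S(X)\cap\mathcal J$ and the finite set $\{x_j:U_j\cap U_i\ne\emptyset\}$. By the Hahn--Mazurkiewicz theorem, $F$ lies on a path in $W_i$ which begins and ends at $x_i$. On each interval complementary to the preimage of $F$, replace this path by an arc or a constant path with the same ends, contained in the image of the closure of that interval. By uniform continuity the result is a path $\ell_i$. Its image $L_i$ is the union of $F$ and countably many arcs, so $L_i\in\mathcal J$. Let $L_i^*$ be the union of the $L_j$ with $j$ related to $i$. It is closed, nowhere dense and contains $x_i$.

Next, for $n=0,1,\dots$ we choose an arc $a_{in}:I\to N_i$ starting at $x_i$ and a Peano continuum $E_{in}\subset N_i$ containing $x_i$, both of diameter $<2^{-n}$, such that
\begin{itemize}
\item $E_{in}$ is the union of an arc and a Peano continuum $E_{in}'$ which has nonempty interior and misses $x_i$,
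\item $T_{in}=a_{in}([\frac12,1])$ misses $L_i^*$, all $E_{il}$, and all $a_{il}$ with $l\ne n$.
\end{itemize}
At step $n$, take a small connected open neighborhood of $x_i$ that misses $T_{il}$ and $E'_{il}$ for $l<n$. In it, the union of $L_i^*$ and the previously chosen sets is closed and nowhere dense. Let $a_{in}$ run in this neighborhood to a point outside that union, parametrized so that $T_{in}$ misses the union. Then choose $E_{in}$ in a smaller neighborhood of $x_i$ that misses $T_{in}$.

By running along arcs through a dense sequence of $E_{in}$ we get an increasing path $E_{in}(t)$ in $C(X)$ from $\{x_i\}$ to $E_{in}$, with $E_{in}(t)$ contained in finitely many arcs for $t<1$. Take maps $c_n:I^\omega\to I$ with $M=\bigcup_nc_n^{-1}(1)$. For $q=(q_1,q_2,\dots)$ put $b_0(q)=1$ and $b_n(q)=(1+q_n)/2$ for $n\geq1$. The continuum
$$\sigma_i(q,t)=\ell_i([0,t])\ \cup\ \bigcup_na_{in}([0,tb_n(q)])\ \cup\ \bigcup_nE_{in}(tc_n(q))$$
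lies in $L_i\cup N_i\subset W_i$, depends continuously on $(q,t)$ and increases with $t$. Lemma~\ref{l:glue} yields a map $\rho:P\times X\to C(X)$. Put $h=f$ on $D$ and, for $q\in P$,
$$h(q)=\bigcup_{x\in f(q)}\rho(q,x)=\bigcup\{\sigma_i(q,\lambda_i(q)):\lambda_i(q)>0\},\qquad \lambda_i(q)=\max_{x\in f(q)}u_i(q,x).$$
The last union is finite, and $\lambda_i(q)=1$ for at least one $i$. If $f(q)$ is connected, so is $h(q)$. Property (1) follows from the choice of the $W_i$. Hence $h$ is continuous on $I^\omega$ and $h(P)\cap h(D)=\emptyset$.

If $q\in P\cap M$, then $h(q)$ contains some $E_{in}$, which gives (2). If $q\in P\setminus M$, then $h(q)$ is covered by countably many members of $\mathcal J$. So it belongs to $\mathcal J$ and is nowhere dense. As it contains a separator, it is a separator by Proposition~\ref{p:borel}. This gives (3).

Suppose that $h(q)=h(q')$ with $q,q'\in P$. By (1), $\frac13\le\theta(q)/\theta(q')\le3$. Fix $i$ with $\lambda_i(q)=1$. Every $j$ with $\lambda_j(q)>0$ or $\lambda_j(q')>0$ is related to $i$, so for $j\ne i$ the set $L_j\cup N_j$ misses every $T_{in}$. Intersecting $h(q)=h(q')$ with $T_{in}$, we obtain $b_n(q)=\lambda_i(q')b_n(q')$ for all $n$. The case $n=0$ gives $\lambda_i(q')=1$, and the other cases give $q=q'$.
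\end{proof}

\subsection{A criterion}

\begin{proposition}\label{p:univ}
If $\mathcal S^*(X)\cap\mathcal Q$ is a $\sigma Z$-set in $\mathcal Q$, then $\mathcal S(X)\cap\mathcal Q$ is strongly $F_\sigma$-universal and $\mathcal S(X)\cap\mathcal J\cap\mathcal Q$ is strongly $D_2(F_\sigma)$-universal.
\end{proposition}

\begin{proof}
Let $f$ and $K$ be as in the definition of strong universality, let $\epsilon>0$, and let $M_1,M_2\subset I^\omega$ be $F_\sigma$-sets. We construct an embedding $g$ onto a $Z$-set, $\epsilon$-close to $f$ and equal to $f$ on $K$, such that for $q\notin K$
\begin{equation}\label{e:three}
\begin{aligned}
g(q)&\in\mathcal S(X)\cap\mathcal J&&\text{if }q\in M_1\setminus M_2,\\
g(q)&\notin\mathcal N(X)&&\text{if }q\in M_1\cap M_2,\\
g(q)&\notin\mathcal S^*(X)&&\text{if }q\notin M_1.
\end{aligned}
\end{equation}
This proves the second assertion, and with $M_2=\emptyset$ it proves the first.

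Take maps $r_n:\mathcal Q\to\mathcal Q\setminus\mathcal S^*(X)$ converging to the identity. Their images consist of nowhere dense sets, so they are $Z$-sets, by Proposition~\ref{p:code} with $D=\emptyset$ and $M=I^\omega$. Put $\Sigma_0=\bigcup_nr_n(\mathcal Q)$ and write $\Sigma=\Sigma_0\cup(\mathcal S^*(X)\cap\mathcal Q)$ as the union of nonempty $Z$-sets $Z_0\subset Z_1\subset\cdots$. Let $\Phi$ be a deformation off $\Sigma$. Write $K\cup M_1$ as the union of compact sets $K=D_0\subset D_1\subset\cdots$.

We define maps $h_0=f,g_0,h_1,g_1,\dots$, where the $h_n$ are embeddings. Given $h_n$, put $g_n(q)=\Phi(h_n(q),\tau_n(q))$. Here $\tau_n:I^\omega\to I$ vanishes exactly on $D_n$ and is so small that $g_n(I^\omega\setminus D_n)$ misses $h_n(D_n)$. Then obtain $h_{n+1}$ by applying Proposition~\ref{p:code} to $g_n$, $D_n$ and $M_2$.

Both changes take place on $I^\omega\setminus D_n$, and can be kept below any prescribed positive continuous function on that set. So we can arrange that
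\begin{itemize}
\item both changes at stage $n$ are smaller than $2^{-n-3}\epsilon$,
\item all maps after $h_n$ lie in an open ball about $h_n$ whose closure consists of maps with fibers of diameter $<2^{-n}$,
\item each map $g'$ after $g_n$ satisfies $\dist(g'(q),Z_n)>\frac12\dist(g_n(q),Z_n)$ for all $q\notin D_n$.
\end{itemize}
The limit $g$ is an embedding, is $\epsilon$-close to $f$ and equals $h_n$ on $D_n$. This gives the first two lines of~\eqref{e:three}. If $q\notin K\cup M_1$, then $g(q)\notin\Sigma$ by the last condition, which gives the third line. In all three cases $g(q)\notin\Sigma_0$. So the $\sigma$-compact set $g(I^\omega\setminus K)$ is a $\sigma Z$-set, and $g(I^\omega)$ is a $Z$-set.
\end{proof}

\begin{theorem}\label{t:crit}
Let $X$ have no free arcs, let $\mathcal Q$ be $2^X$ or $C(X)$, and let $\mathcal J$ be admissible. The following are equivalent:
\begin{enumerate}
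\item $\mathcal S^*(X)\cap\mathcal Q$ is a $\sigma Z$-set in $\mathcal Q$;
\item $\mathcal S(X)\cap\mathcal Q$ is an $F_\sigma$-absorber in $\mathcal Q$;
\item $\mathcal S(X)\cap\mathcal J\cap\mathcal Q$ is a $D_2(F_\sigma)$-absorber in $\mathcal Q$;
\item $\mathcal S(X)\cap\mathcal Q$ is homeomorphic to $B(I^\omega)$;
\item $\mathcal S(X)\cap\mathcal J\cap\mathcal Q$ is homeomorphic to $B(I^\omega)\times s$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{p:borel} and~\ref{p:univ}, (1) implies (2) and (3). By uniqueness of absorbers, these imply (4) and (5), respectively.

Assume (4) or (5), and let $Y$ be the family in question. The faces of $I^\omega$, or their products with $s$, give a cover of $Y$ by relatively closed sets $Y_n$ such that every map of a compactum to $Y$ can be approximated by maps to $Y\setminus Y_n$. By Proposition~\ref{p:code} with $D=M=\emptyset$, the identity of $\mathcal Q$ can be approximated by maps to $Y$. So the closure of each $Y_n$ is a $Z$-set in $\mathcal Q$. The $F_\sigma$-set $\mathcal S^*(X)\cap\mathcal Q$ lies in $Y\cup(\mathcal Q\setminus\mathcal J)$, and (1) follows from Corollary~\ref{c:net}.
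\end{proof}

\section{Continua without finite separators}\label{solid}
In this section no finite set separates $X$.

\subsection{Solid points}
Let $O\subset X$ be open. We say that $\Omega\subset O$ is \emph{$k$-solid in} $O$ if, for every set $F$ of fewer than $k$ points, $\Omega\setminus F$ lies in one component of $O\setminus F$. In that case all three parts of Theorem~\ref{t:menger} apply to points and $k$-point sets in $\Omega$, and they produce arcs in $O$.

\begin{proposition}\label{p:solid}
Let $C$ be a compact subset of an open set $O$, and let $k\in\mathbb N$. All but finitely many points of $C$ have an open neighborhood that is $k$-solid in $O$.
\end{proposition}
\begin{proof}
Suppose that distinct points $p_1,p_2,\ldots\in C$ have no such neighborhood. For each $i$ there are sets $F_{in}$ of fewer than $k$ points, and points $a_{in},b_{in}$ in different components of $O\setminus F_{in}$, such that $a_{in},b_{in}\to p_i$ as $n\to\infty$. The sets $F_{in}$ are nonempty for large $n$. Passing to subsequences, assume that $F_{in}\to F_i$ and $F_i\to F$ in $2^X$. Since $F$ is finite, we may also assume that no $p_i$ belongs to $F$.

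Fix $0<\delta<\frac12\diam X$ such that the closed $2\delta$-neighborhood of $C$ lies in $O$. Taking $n$ large for each $i$, we get finite sets $G_i\to F$ and points $a_i,b_i$, within distance $\delta$ of $p_i$, which lie in the same component of $O\setminus F$ but in different components of $O\setminus G_i$.

The set $X\setminus(F\cup G_i)$ is dense and arcwise connected. So it contains arcs $A_i\ni a_i$ and $B_i\ni b_i$ of diameter $\delta$, and these lie in $O$. We may assume that they converge to continua $A,B\subset O$ of diameter $\delta$. Pick $a\in A\setminus F$ and $b\in B\setminus F$. The components of $O\setminus F$ are open and $A_i\cup B_i$ lies in one of them. Hence $a$ and $b$ lie in the same component. Choose a connected open set $N\ni a,b$ with closure in $O\setminus F$. For large $i$, the set $N$ misses $G_i$ and meets both $A_i$ and $B_i$. Then $A_i\cup N\cup B_i$ connects $a_i$ to $b_i$ in $O\setminus G_i$, a contradiction.
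\end{proof}

Call a point $p$ \emph{solid} if, for every $k$ and every open $O\ni p$, some open neighborhood of $p$ is $k$-solid in $O$. Applying the proposition to the members of a countable base, each of which is $\sigma$-compact, we obtain the following.

\begin{corollary}\label{c:solid}
All but countably many points of $X$ are solid.
\end{corollary}

\begin{corollary}\label{c:kur}
If $X$ is nowhere planar, then every nonempty open subset of $X$ contains a topological copy of $K_5$ or $K_{3,3}$.
\end{corollary}
\begin{proof}
Take a Peano continuum $P$ with nonempty interior in the given set, and a nonempty open set $\Omega$ that is $2$-solid in the interior of $P$. No point separates two points of $\Omega$ in $P$. So $\Omega$ lies in one true cyclic element of $P$, which is a Peano continuum without cut points~\cite[\S52]{Ku}. This element does not embed in the $2$-sphere, and Theorem~\ref{t:claytor} applies.
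\end{proof}

\subsection{Removing a crossing at a solid point}
For the rest of the section $X$ is also nowhere planar.

\begin{lemma}\label{l:four}
Let $S$ be a star with solid center $q$ and four tips $y_1,\dots,y_4$, numbered in any order. For every open neighborhood $N$ of $q$, the set $S\cup N$ contains disjoint arcs from $y_1$ to $y_3$ and from $y_2$ to $y_4$.
\end{lemma}
\begin{proof}
Let $\Omega$ be an open neighborhood of $q$ that is $4$-solid in $N$, and let $J\subset\Omega\setminus S$ be a copy of $K_5$ or $K_{3,3}$. For each set $T$ of four branch points of $J$ and each arm $A$ of $S$, there are four disjoint arcs in $N$ from $T$ to $(A\setminus\{q\})\cap\Omega$. By Lemma~\ref{l:graph} we may take all these arcs in one graph $G$ with $S\cup J\subset G\subset S\cup N$. Triangulate $G$ so that the tips and the ends of the arcs are vertices.

Any three vertices miss one of the four sets $A\setminus\{q\}$, and also miss one of the four arcs from $T$ to that set. Thus
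\begin{equation}\label{e:four}
\text{no three vertices meet all paths in $G$ from $T$ to $\{y_1,\dots,y_4\}$.}
\end{equation}

Suppose that $G$ does not contain the required arcs, and take $G_0$ and the $K_\Delta$ from Theorem~\ref{t:two}. Fix $\Delta$, and let $i$ and $j$ be the numbers of branch points of $J$ in $K_\Delta$ and in $\Delta$. By~\eqref{e:four}, $i+j\le3$. A subdivided edge of $J$ from a branch point in $K_\Delta$ to one outside $K_\Delta\cup\Delta$ has an inner vertex in $\Delta$. So there are at most $3-j$ such edges.

For $K_5$ their number is $i(5-i-j)$, which forces $i=0$. For $K_{3,3}$ and $(i,j)=(2,0),(2,1),(3,0)$ their number is at least $4,3,5$, respectively, which forces $i\le1$. Therefore the part of $J$ running through $K_\Delta$ consists of arcs between vertices of $\Delta$ and of at most one triod whose tips are the vertices of $\Delta$. This part can be drawn without crossings in the face bounded by $\Delta$. Doing so for every $\Delta$ embeds $J$ in the plane, a contradiction.
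\end{proof}

\begin{proposition}\label{p:star}
Let $S$ be a star with solid center $p$, each of whose tips is colored red or blue, and let $N$ be an open neighborhood of $p$. Then $S\cup N$ contains disjoint arcwise connected compact sets $R$ and $B$ such that $R$ contains the red tips, and $B$ contains the blue tips and $p$. Here $R$ may be empty if there are no red tips.
\end{proposition}

\begin{proof}
We use induction on the number $n$ of arms. Denote the arms by $A_1,\dots,A_n$ and their tips by $y_1,\dots,y_n$. We may assume that $N$ contains no tip. For $n\le2$ the only nontrivial case is that of two red tips. Then, as $p$ is solid, the two arms are joined by an arc in $N\setminus\{p\}$, and we can take $B=\{p\}$. Let $n\ge3$.

\begin{claim}\label{c:touch}
After renumbering, $A_1$ and $A_2$ can be replaced by arcs $A_1',A_2'\subset S\cup N$ with the same ends, which meet $A_3\cup\dots\cup A_n$ only in $p$ and satisfy $A'_1\cap A'_2=\{p,q\}$ for a solid point $q\in N\setminus\{p\}$.
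\end{claim}

Let $\Omega$ be an open neighborhood of $p$ that is $(n+5)$-solid in $N$. By Corollary~\ref{c:solid} there is a solid point $q\in(A_1\setminus\{p\})\cap\Omega$. Take a star in $N$ with center $q$ and $n+5$ tips in $A_2\cap\Omega$. Keep $n+4$ arms that miss $p$, and cut each at its first point in $S'=A_2\cup\dots\cup A_n$. Call the resulting arcs \emph{spokes}.

Follow $A_1$ from $y_1$ until at least two spokes have been met, which happens at $q$ at the latest. Let $\alpha$ be the arc traversed. Select two spokes that meet $\alpha$, including all those that meet $\alpha\setminus\{q\}$. Define $\alpha'$ and select two spokes for it in the same way, starting from $p$. Let $Y$ be the Peano continuum formed by $\alpha$, $\alpha'$ and the at most four selected spokes.

A point other than $q$ misses one of $\alpha,\alpha'$, and misses one of the two spokes selected for that arc. By Theorem~\ref{t:menger}(2), $Y$ contains an arc $A'_1$ from $y_1$ through $q$ to $p$. The tips of the selected spokes are not in $A_1$, so they are end points of $Y$ and do not lie on $A_1'$. Hence $A'_1\cap S'=\{p\}$.

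At least $n$ spokes were not selected, and they meet $Y$ only in $q$. Two of them end on the same arm of $S'$, say $A_2$. Replace the part of $A_2$ between their tips by their union. This gives $A_2'$ and proves the claim.

\begin{claim}\label{c:tree}
The set $S\cup N$ contains a tree $T\ni p,y_1,\dots,y_n$ such that $T\setminus\{p\}$ has $n-1$ components, each containing tips of $S$ of exactly one color.
\end{claim}

Let $G=A_1'\cup A_2'\cup A_3\cup\dots\cup A_n$, and let $T_1,T_2$ be the subarcs of $A_1',A_2'$ from $q$ to $p$. If $y_1$ and $y_2$ have the same color, remove $T_2\setminus\{p,q\}$ from $G$.

Suppose that their colors differ. Take a small star $S_q$ with center $q$ and four arms which is a neighborhood of $q$ in $G$. Take disjoint open neighborhoods $N_q,N_p\subset N$ of $q,p$ such that $N_q\cap G\subset S_q$ and $N_p$ misses $S_q$ and the subarcs of $A_1',A_2'$ from the tips to $q$. Since $p$ is solid, some arc in $N_p\setminus\{p\}$ joins $T_1$ to $A_3$. It has a subarc $L$ which joins $T_1\cup T_2$ to some $A_l$, $l\ge3$, and otherwise misses $G$. By symmetry, let $L$ start on $T_1$.

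One of $y_1,y_2$ has the color of $y_l$. Use Lemma~\ref{l:four} to replace $S_q$ by two disjoint arcs in $S_q\cup N_q$, so that this tip is led to $p$ along $T_1$ and the other along $T_2$. We get a star with center $p$ and tips $y_1,\dots,y_n$ in which $L$ joins two arms of the same color. Add $L$, and remove the open subarc of $A_l$ between $L$ and $p$. This proves the claim.

Now take a small star $S_p$ with center $p$ and $n-1$ arms which is a neighborhood of $p$ in $T$ and contains no $y_i$ and no other branch point. Removing from $T$ all points of $S_p$ except its tips leaves $n-1$ trees. Each contains one tip of $S_p$; give the tree and that tip the color of the points $y_i$ in the tree. Apply the inductive hypothesis to $S_p$ and to an open neighborhood $N'\subset N$ of $p$ with $N'\cap T\subset S_p$. Add the red trees to the resulting red set and the blue trees to the blue set. Each tree meets $S_p\cup N'$ only in its own tip of $S_p$, so the two sets stay disjoint.
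\end{proof}

\section{Paths that do not separate}\label{paths}

The minimal choice in the next proof is a familiar rerouting argument from the theory of linkages in graphs; compare~\cite[Section 3.5]{D}. We have to apply it many times, with no bound on the number of applications, and the order of the applications is what keeps the total displacement small.

\begin{theorem}\label{t:paths}
Suppose that $X$ is nowhere planar and no finite set separates $X$. Let $\gamma_1,\dots,\gamma_m$ be paths in $X$, let $U,V$ be nonempty open sets, and let $\epsilon>0$. Then there are paths $e_1,\dots,e_m$ such that $e_j$ has the same ends as $\gamma_j$ and lies in the $\epsilon$-neighborhood of $\gamma_j$, and some path from $U$ to $V$ misses $e_1\cup\dots\cup e_m$.
\end{theorem}

\begin{proof}
We may assume that each $\gamma_j$ is an arc or a point, so that $\bigcup_j\gamma_j$ is nowhere dense. Put
$$k=3m+4,\qquad\delta=\epsilon/(2\cdot3^m+1).$$
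Cover $X$ by finitely many compact sets, each lying in an open set of diameter $<\delta$. By Proposition~\ref{p:solid}, every point outside some finite set $F$ has an open neighborhood that is $k$-solid in an open set of diameter $<\delta$. Since $X\setminus F$ is connected and dense, there are open sets $\Omega_1,\dots,\Omega_r$ such that consecutive terms of $U,\Omega_1,\dots,\Omega_r,V$ intersect and $\Omega_i$ is $k$-solid in an open set $O_i$ of diameter $<\delta$. In the consecutive intersections choose distinct solid points $a_0,\dots,a_r$ outside $\bigcup_j\gamma_j$. Thus $a_0\in U$, $a_r\in V$, and $a_{i-1},a_i$ are joined by $k$ independent arcs in $O_i$.

Let $\Lambda\subset\{1,\dots,r\}$. A \emph{$\Lambda$-route} is a finite sequence of paths, possibly constant, such that the first begins at $a_0$, the last ends at $a_r$, and the end of each path and the beginning of the next form a pair $\{a_{i-1},a_i\}$ with $i\in\Lambda$. The constant paths $a_0,\dots,a_r$ form a $\{1,\dots,r\}$-route that misses all $\gamma_j$. We want to arrive at an $\emptyset$-route. Below, $e_j$ and $e_j'$ always denote paths with the same ends as $\gamma_j$.

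\begin{claim}\label{c:step}
Suppose that $e_j$ lies in an open set $W_j$ for $j\le m$, and that some $\Lambda$-route misses all $e_j$. For every $i\in\Lambda$ there are paths $e'_j\subset W_j\cup O_i$ and a $(\Lambda\setminus\{i\})$-route that misses all $e_j'$.
\end{claim}

Write $a=a_{i-1}$ and $b=a_i$. Let $H\subset O_i$ be the union of independent arcs $P_1,\dots,P_k$ from $a$ to $b$. By Lemma~\ref{l:graph} we may assume that $H$, the points $a_0,\dots,a_r$, the $e_j$ and the route all lie in one graph $G$. Triangulate $G$ so that these points and the ends of all the paths are vertices and each $P_h$ has an inner vertex. Form $G^+$ by adding to $G$ an abstract edge between $a_{l-1}$ and $a_l$ for each $l\in\Lambda$.

Consider all systems $(e_1,\dots,e_m,\beta)$ of simple edge paths such that
\begin{itemize}
\item $e_j$ lies in $G\cap(W_j\cup O_i)$ and has the same ends as $\gamma_j$,
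\item $\beta$ goes from $a_0$ to $a_r$ in $G^+$,
\item $\beta$ shares no vertex other than $a$ with any $e_j$.
\end{itemize}
Such systems exist by assumption. Choose one that minimizes the sum, over its $m+1$ paths, of the number of edges not in $H$. Abstract edges are counted.

Suppose that $\beta$ uses the abstract edge $ab$. Then each $P_h$ has an inner vertex on some $e_j$. Otherwise we could replace that edge by $P_h$ and extract a simple path, lowering the sum. So the first vertex $v_h$ of $P_h$ after $a$ that lies on a path of the system is an inner vertex of $P_h$. Since $k>3(m+1)$, one path $\pi$ of the system contains four of the $v_h$. Let $v_h$ and $v_{h'}$ be the first and the last of these four along $\pi$.

A simple path in $H$ can pass from one of the arcs $P_1,\dots,P_k$ to another only at $a$ or $b$, so it meets the interiors of at most three of them. Hence the part of $\pi$ between $v_h$ and $v_{h'}$ has an edge outside $H$. Replace this part by the walk from $v_h$ along $P_h$ to $a$ and along $P_{h'}$ to $v_{h'}$, and extract a simple path. The inserted walk lies in $O_i$, and its inner vertices other than $a$ were on no path of the system. We have obtained a system with a smaller sum, a contradiction.

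Thus $\beta$ defines a $(\Lambda\setminus\{i\})$-route that meets $\bigcup_je_j$ at most in $a$. Suppose that it does meet it there, and recall that $a$ is not an end of any $e_j$. Color an edge of $G$ at $a$ red if some $e_j$ uses it, and blue if $\beta$ uses it. No edge gets both colors. Short initial segments of the colored edges form a star $S\subset O_i$ with solid center $a$. Choose an open neighborhood $N\subset O_i$ of $a$ which meets the route and the $e_j$ only within $S$, and take $R,B$ from Proposition~\ref{p:star}. Replace the passage of each $e_j$ through $S$ by an arc in $R$. Replace each blue arm by an arc in $B$ from its tip to $a$. The new route misses the new paths, and the claim is proved.

It remains to choose the order in which the indices are removed. Put $\varphi_j(x)=d(x,\gamma_j)$ and $n_{ij}=\lfloor\varphi_j(a_i)/\delta\rfloor$. Then
$$\varphi_j(O_i)\subset\bigl((n_{ij}-1)\delta,(n_{ij}+2)\delta\bigr),$$
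and consequently
\begin{equation}\label{e:level}
O_i\cap\varphi_j^{-1}(l\delta)=\emptyset\quad\text{for every integer }l\equiv n_{ij}+2\pmod3.
\end{equation}
The \emph{type} of $i$ is the vector $(n_{i1},\dots,n_{im})$ modulo $3$. Starting from $e_j=\gamma_j$, we remove the indices in $3^m$ rounds, one for each type.

Suppose that, before the round of type $(c_1,\dots,c_m)$, we have $\varphi_j<l\delta$ on $e_j$ for all $j$, where $l$ is a positive integer. Initially this holds with $l=1$. Choose $l_j\in\{l,l+1,l+2\}$ congruent to $c_j+2$ modulo $3$, and put $W_j=\{x:\varphi_j(x)<l_j\delta\}$. Apply Claim~\ref{c:step} to an index $i$ of this type. By~\eqref{e:level}, the path $e_j'\subset W_j\cup O_i$ misses $\varphi_j^{-1}(l_j\delta)$. It is connected and begins in $W_j$, so it lies in $W_j$. We can therefore remove all indices of this type using the same sets $W_j$. After the round, $\varphi_j<(l+2)\delta$ on $e_j$.

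After the last round we have $\varphi_j<(2\cdot3^m+1)\delta=\epsilon$ on $e_j$, and an $\emptyset$-route that misses all $e_j$. This route is a path from $U$ to $V$.
\end{proof}

\begin{corollary}\label{c:Z}
If $X$ is nowhere planar and no finite set separates $X$, then $\mathcal S^*(X)\cap C(X)$ is a $\sigma Z$-set in $C(X)$.
\end{corollary}
\begin{proof}
Fix $U$, $V$ and $\delta$. By Theorem~\ref{t:paths}, the paths $e_{ij}$ in Corollary~\ref{c:net} can be chosen so that some path from $U$ to $V$ misses them all. Then the image of $r$ misses $\mathcal S(U,V)$. So $\mathcal S(U,V)\cap C(X)$ is a $Z$-set, and Proposition~\ref{p:borel} applies.
\end{proof}

\section{Closed separators and separating continua}\label{sep}

We first show that finite separators and planar open sets are obstructions.

\begin{proposition}\label{p:finite}
If a finite set separates $X$, then $\mathcal S^*(X)$ is not a $\sigma Z$-set in $2^X$, and $\mathcal S^*(X)\cap C(X)$ has nonempty interior in $C(X)$.
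\end{proposition}
\begin{proof}
Let $F=\{p_1,\dots,p_k\}$ be a minimal finite separator. Let $D$ be a component of $X\setminus F$ and $E$ the union of the other components. By minimality, each $p_i$ lies in $\overline D\cap\overline E$. Choose connected open neighborhoods $N_i$ of $p_i$ with disjoint closures, and paths $\gamma_i$ in $N_i$ from $D$ to $E$.

Suppose that $\mathcal S^*(X)$ is a $\sigma Z$-set. Approximate $t\mapsto\{\gamma_1(t_1),\dots,\gamma_k(t_k)\}$ by a map $\psi:I^k\to2^X\setminus\mathcal S^*(X)$. If the approximation is close, then $\psi(t)\subset\bigcup_iN_i$, and $\psi_i(t)=\psi(t)\cap N_i$ is a nonempty compactum which depends continuously on $t$, lies in $D$ when $t_i=0$ and lies in $E$ when $t_i=1$. The complement of the closed set $C_i=\{t:p_i\in\psi(t)\}$ splits into two open sets, according to whether $\psi_i(t)$ lies in $D$ or meets $E$. So $C_i$ separates $I^k$ between the faces $t_i=0$ and $t_i=1$. Such sets have a common point $t$~\cite[Theorem 1.8.1]{E}. Then $F\subset\psi(t)$, so $\psi(t)\in\mathcal S^*(X)$, a contradiction.

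For the second assertion, note that $W=D\cup\bigcup_iN_i$ is open and connected. The continua in $W$ that meet $D$ and every $E\cap N_i$ form a nonempty open subset of $C(X)$. The boundary of $E\cap N_i$ in $W$ is $\{p_i\}$, so each of these continua contains $F$.
\end{proof}

The next obstruction is homotopical. It is akin to the fact, contained in Cauty's work~\cite{C1}, that the space of arcs in a surface has the homotopy type of the surface.

\begin{proposition}\label{p:planar}
Suppose that no finite set separates $X$ and that some nonempty open subset of $X$ embeds in the plane. Then $\mathcal S^*(X)\cap C(X)$ is not a $\sigma Z$-set in $C(X)$.
\end{proposition}
\begin{proof}
Take a planar compact set $P\subsetneq X$ with nonempty interior $O$ in $X$, and regard $P$ as a subset of $\mathbb C$. Let $\Delta$ be an open disk about a point of $O$ such that $\Delta\cap P\subset O$. By Corollary~\ref{c:solid} and Theorem~\ref{t:menger}, two points of $\Delta\cap P$ are joined there by three independent arcs. Hence $\Delta\cap P$ contains a simple closed curve $J$ and a point $z$ of the bounded component of $\mathbb C\setminus J$.

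Let $\mathcal A$ be the family of continua in $(\Delta\cap P)\setminus\{z\}$ that do not separate $X$. For $A\in\mathcal A$, the component $G$ of $z$ in $\mathbb C\setminus A$ is unbounded. Otherwise $G\subset\Delta$, and $G\cap P$ would be a nonempty clopen subset of $X\setminus A$ disjoint from $X\setminus P$. It follows that $x-z$ has a continuous argument on a neighborhood of $A$. On $A$ this argument is unique up to adding a constant multiple of $2\pi$. Therefore
$$\mu(A)=\exp\bigl(i\max_{x\in A}\arg(x-z)\bigr)$$
is a well-defined map from $\mathcal A$ to the unit circle.

If $\mathcal S^*(X)\cap C(X)$ were a $\sigma Z$-set, the inclusion of $C(J)$ in $C(X)$ could be approximated by maps $\psi:C(J)\to\mathcal A$. For a close approximation, the map $x\mapsto\mu(\psi(\{x\}))$ on $J$ is close to $x\mapsto(x-z)/|x-z|$, so it is essential. But it factors through $C(J)$, which is a disk. This is a contradiction.
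\end{proof}

\begin{theorem}\label{t:A}
For a nondegenerate Peano continuum $X$ the following are equivalent:
\begin{enumerate}
\item no finite set separates $X$;
\item $\mathcal S(X)$ is an $F_\sigma$-absorber in $2^X$;
\item $\mathcal S(X)\cap\mathcal N(X)$ is a $D_2(F_\sigma)$-absorber in $2^X$;
\item $\mathcal S(X)$ is homeomorphic to $B(I^\omega)$;
\item $\mathcal S(X)\cap\mathcal N(X)$ is homeomorphic to $B(I^\omega)\times s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $X$ has a free arc, and let $x,y$ be distinct inner points of it. All compacta sufficiently close to $\{x,y\}$ separate $X$. So $\mathcal S(X)$ and $\mathcal S(X)\cap\mathcal N(X)$ have nonempty completely metrizable open subsets. Both model spaces are meager in themselves, so all five conditions fail.

If $X$ has no free arcs, then by Theorem~\ref{t:crit} each of (2)--(5) says that $\mathcal S^*(X)$ is a $\sigma Z$-set. This implies (1) by Proposition~\ref{p:finite}. Conversely, under (1) the $F_\sigma$-set $\mathcal S^*(X)$ contains no finite set. It is then a $\sigma Z$-set, because the identity of $2^X$ can be approximated by maps whose values are finite sets~\cite{Cu}.
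\end{proof}

\begin{theorem}\label{t:B}
For a nondegenerate Peano continuum $X$ without free arcs the following are equivalent:
\begin{enumerate}
\item no finite set separates $X$, and $X$ is nowhere planar;
\item $\mathcal S(X)\cap C(X)$ is an $F_\sigma$-absorber in $C(X)$;
\item $\mathcal S(X)\cap\mathcal N(X)\cap C(X)$ is a $D_2(F_\sigma)$-absorber in $C(X)$;
\item $\mathcal S(X)\cap C(X)$ is homeomorphic to $B(I^\omega)$;
\item $\mathcal S(X)\cap\mathcal N(X)\cap C(X)$ is homeomorphic to $B(I^\omega)\times s$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{c:Z} and Propositions~\ref{p:finite} and~\ref{p:planar}, condition (1) holds if and only if $\mathcal S^*(X)\cap C(X)$ is a $\sigma Z$-set in $C(X)$. Apply Theorem~\ref{t:crit} with $\mathcal J=\mathcal N(X)$.
\end{proof}

The result of~\cite{KS} on $(n-1)$-dimensional separators of $n$-manifolds also extends in its dimensional form.

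\begin{corollary}\label{c:dim}
Let every nonempty open subset of a Peano continuum $X$ have dimension $n$, where $2\le n<\infty$. The closed separators of $X$ of dimension at most $n-1$ form a $D_2(F_\sigma)$-absorber in $2^X$ if and only if no finite set separates $X$. The connected ones form a $D_2(F_\sigma)$-absorber in $C(X)$ if and only if, in addition, $X$ is nowhere planar.
\end{corollary}
\begin{proof}
The compacta of dimension at most $n-1$ are nowhere dense and form a $G_\delta$-family containing all arcs. This family is admissible, by the countable sum theorem and because $X$ has a base of open sets with at most $(n-1)$-dimensional boundaries~\cite{E}. Combine Theorems~\ref{t:crit}, \ref{t:A} and~\ref{t:B}.
\end{proof}

\begin{corollary}
Let $X$ be a compact connected surface, with or without boundary. Its closed separators form an $F_\sigma$-absorber in $2^X$, and the one-dimensional ones form a $D_2(F_\sigma)$-absorber. The family of separating subcontinua of $X$ is not homeomorphic to $B(I^\omega)$, and the family of one-dimensional separating subcontinua is not homeomorphic to $B(I^\omega)\times s$.
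\end{corollary}
\begin{proof}
No zero-dimensional set separates $X$, and a closed subset of $X$ is nowhere dense if and only if it has dimension at most $1$. Apply Theorems~\ref{t:A} and~\ref{t:B}.
\end{proof}

So the restriction $n\ge3$ for manifolds in~\cite{KS} is sharp in $C(X)$, while the exact range in $2^X$ is $n\ge2$.

\begin{examples}\hfill
\begin{enumerate}
\item The conditions of both theorems hold for the universal Menger compacta of all positive dimensions and for compact connected Hilbert cube manifolds. None of these spaces has a Euclidean open subset.
\item They also hold for the quotient of the $3$-sphere obtained by collapsing each member of a null sequence of disjoint two-point sets with dense union. This continuum has a dense set of local separating points.
\item The Sierpi\'nski carpet satisfies the conditions of Theorem~\ref{t:A} but not those of Theorem~\ref{t:B}.
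\end{enumerate}
\end{examples}

\begin{thebibliography}{99}

\bibitem{A} R. D. Anderson, \emph{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. \textbf{68} (1958), 1--16.

\bibitem{BRZ} T. Banakh, T. Radul and M. Zarichnyi, \emph{Absorbing Sets in Infinite-Dimensional Manifolds}, VNTL Publishers, Lviv, 1996.

\bibitem{BCV} G. Basso, A. Codenotti and A. Vaccaro, \emph{Surfaces and other Peano continua with no generic chains}, arXiv:2403.08667.

\bibitem{C1} R. Cauty, \emph{L'espace des arcs d'une surface}, Trans. Amer. Math. Soc. \textbf{332} (1992), 193--209.

\bibitem{C2} R. Cauty, \emph{Strong universality and its application}, Proc. Steklov Inst. Math. \textbf{212} (1996), 89--114.

\bibitem{Cl} S. Claytor, \emph{Topological immersion of Peanian continua in a spherical surface}, Ann. of Math. \textbf{35} (1934), 809--835.

\bibitem{Cu} D. W. Curtis, \emph{Hyperspaces of finite subsets as boundary sets}, Topology Appl. \textbf{22} (1986), 97--107.

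\bibitem{CM} D. W. Curtis and M. Michael, \emph{Boundary sets for growth hyperspaces}, Topology Appl. \textbf{25} (1987), 269--283.

\bibitem{CS} D. W. Curtis and R. M. Schori, \emph{Hyperspaces of Peano continua are Hilbert cubes}, Fund. Math. \textbf{101} (1978), 19--38.

\bibitem{D} R. Diestel, \emph{Graph Theory}, 5th ed., Springer, Berlin, 2017.

\bibitem{DMM} J. J. Dijkstra, J. van Mill and J. Mogilski, \emph{The space of infinite-dimensional compacta and other topological copies of $(l^2_f)^\omega$}, Pacific J. Math. \textbf{152} (1992), 255--273.

\bibitem{E} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem{GM} H. Gladdines and J. van Mill, \emph{Hyperspaces of Peano continua of Euclidean spaces}, Fund. Math. \textbf{142} (1993), 173--188.

\bibitem{IK} A. Illanes and P. Krupski, \emph{Blockers in hyperspaces}, Topology Appl. \textbf{158} (2011), 653--659.

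\bibitem{Kr} P. Krupski, \emph{Hyperspaces of continua with connected boundaries in $\pi$-Euclidean Peano continua}, arXiv:1806.10691.

\bibitem{KS} P. Krupski and A. Samulewicz, \emph{More absorbers in hyperspaces}, Topology Appl. \textbf{221} (2017), 352--369; arXiv:1606.06102.

\bibitem{Ku} K. Kuratowski, \emph{Topology}, Vol. II, Academic Press and PWN, 1968.

\bibitem{M} J. van Mill, \emph{The Infinite-Dimensional Topology of Function Spaces}, North-Holland, Amsterdam, 2001.

\bibitem{Se} P. D. Seymour, \emph{Disjoint paths in graphs}, Discrete Math. \textbf{29} (1980), 293--309.

\bibitem{T1} C. Thomassen, \emph{2-linked graphs}, European J. Combin. \textbf{1} (1980), 371--378.

\bibitem{T2} C. Thomassen, \emph{The locally connected compact metric spaces embeddable in the plane}, Combinatorica \textbf{24} (2004), 699--718.

\bibitem{W} G. T. Whyburn, \emph{On $n$-arc connectedness}, Trans. Amer. Math. Soc. \textbf{63} (1948), 452--456.

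\bibitem{Z} L. Zippin, \emph{Independent arcs of a continuous curve}, Ann. of Math. \textbf{34} (1933), 95--113.

\end{thebibliography}

\end{document}
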